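# A Note on the Non-local Hamiltonian Structures of the KP Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract:** The two-boson hierarchy has an infinite tower of Hamiltonian structures $P_k$, and a matching tower for the KP hierarchy was proposed in 1992. We construct it. For every integer $k$ the full KP hierarchy has a Hamiltonian structure $\Pi_k$, non-local for $k\ge4$, whose Dirac reduction to two bosons is $P_k$. We also find all Hamiltonian structures of KP when arbitrary rational non-locality is allowed. They are labelled by a Laurent series and a constant, each is weakly non-local, and no four independent ones are compatible.

## 0. Introduction, Conclusions and Open Problems

The algebras $W_{1+\infty}$ and $\hat W_\infty$ are Hamiltonian structures of the KP hierarchy. Starting from the two-boson representation of $\hat W_\infty$ [2], Depireux [1] found a hierarchy for two currents $\jmath,\bar\jmath$, with structures $P_1,P_2,P_3,\dots$ linked by a recursion operator. He suggested that these give all the structures of KP, in a sequence $W_{1+\infty},\hat W_\infty,\hat W_{\infty-2},\dots$ of deformations of the truncated algebras of [16]. The two bosons, however, describe only a reduction of KP, equivalent to the NLS hierarchy [3,4]. The $P_k$ therefore do not by themselves define brackets for the KP fields.

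Many local structures of KP are known. There is a pair for each power $L^n$ of the Lax operator [5], and there are quadratic brackets for complex powers and for the logarithm [6]. De Sole, Kac and Valeri obtained a third, cubic bracket for $L$, and found that their construction gives none for $L^n$, $n>1$ [7]. Infinite towers are known in the dispersionless limit [8] and for finite-field systems such as KdV and NLS [9]. We know of no KP counterpart of $P_k$ for $k\ge4$, and of no classification that admits non-local brackets.

This note supplies both. The tower of [1] exists, provided that non-local terms are allowed and restriction is replaced by Dirac reduction. It is not a compatible family, and it is part of a family depending on an arbitrary Laurent series, which we prove to be complete.

We use the symbolic calculus of [11] and the resonance idea of Zakharov and Schulman [12]. The check of the Jacobi identity is an $r$-matrix computation, and its hyperbolic cotangent solutions are familiar from [13]. Functions of the spectral parameter also label the symplectic forms of Krichever and Phong [10].

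*Some open problems:* We treat the Dirac reduction for one pair of bosons only, and expect the same result for several pairs. Brackets with transcendental kernels, such as that of the intermediate long wave equation, lie outside our class. We do not know whether the $\Pi_k$ can be quantized.

Our notation is as follows. $A_+$ and $A_-$ are the differential and integral parts of a pseudo-differential operator, $A^*$ is its adjoint, and $\operatorname{tr}=\int\operatorname{res}$. For a differential operator $X$, $X(q)$ is the result of applying $X$ to $q$. Constants are complex.

## 1. Reformulating the Hamiltonian structures of KP.

*The KP hierarchy:* We write
$$L=\partial+\sum_{i\ge0}u_i\partial^{-i-1},\qquad \partial_{t_m}L=K_m=[(L^m)_+,L],\qquad H_m=\tfrac1m\operatorname{tr}L^m ,$$
with $K_m=0$ for $m\le0$. A tangent vector $\delta L$ is identified with its column of coefficients. A covector is a differential operator $X=\sum\partial^ix_i$, and the pairing is $\operatorname{tr}(X\delta L)=\int\sum x_i\,\delta u_i$.

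*Non-local bivectors:* Put $u_i=\sum_\alpha\epsilon_\alpha e^{k_\alpha x}w_\alpha^i$ with $\epsilon_\alpha^2=0$. A differential polynomial of degree $n$ is determined by its symbol, the coefficient of $\epsilon_1\cdots\epsilon_n$. We allow formal sums over $n\ge0$ of symbols that are polynomial in the $w_\alpha$ and **rational** in the momenta $k_\alpha$. Expressions linear in test functions $e^{\lambda x}$ may also be rational in the $\lambda$'s. The operator $\partial$ multiplies by the total momentum, and $\int$ restricts to total momentum zero.

A *bivector* is a matrix $(P_{ij})_{i,j\ge0}$ of linear operators with such symbols. This admits differential operators, nested $\partial^{-1}$'s, inverses of monic differential operators, and non-local coefficients. No homogeneity is assumed.

A bivector is *invariant* if all the flows preserve it. This means that along a solution it satisfies the linearized equations in both of its factors. A *Hamiltonian structure* is an invariant skew bivector that satisfies the Jacobi identity, as an identity between rational symbols. For weakly non-local operators this is the Jacobi identity of [14].

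*The bivectors $P_r$:* Let $\mathcal R=\mathbb C(z-w)((w^{-1}))$. Its elements can equally be expanded in $z^{-1}$, so the exchange $z\leftrightarrow w$ acts on $\mathcal R$.

Let $z$ and $w$ act on pseudo-differential operators as left and right multiplication by $L$. Then $z-w=\operatorname{ad}L$ is the total momentum plus terms of higher degree in the fields. Every nonzero polynomial in it is therefore invertible on operators linear in a test function, and all of $\mathcal R$ acts on such operators. For $r\in\mathcal R$ define
$$P_rX=[L,(rD_X)_-],\qquad D_X=[L,X]_+ . \tag{1.1}$$

**Theorem 1.**

(i) Every invariant bivector is $P_r$ for some $r\in\mathcal R$, unique up to an additive constant.

(ii) The nonzero Hamiltonian structures are exactly the $P_r$ with
$$r=\kappa\coth\Big(\kappa\int_w^z\frac{ds}{a(s)}\Big). \tag{1.2}$$
Here $a=\sum a_dz^d\in\mathbb C((z^{-1}))$ is nonzero, $\kappa\in\mathbb C$, and $\kappa=0$ if $\deg a\le0$. For $\kappa=0$, $r$ is the reciprocal of the integral. The pair $(a,\kappa^2)$ is unique.

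(iii) Each of these structures is weakly non-local:
$$P_r=P^{\rm loc}-\sum_{i,j\ge1}a_{i+j+1}\,K_i\,\partial^{-1}K_j^{T}, \tag{1.3}$$
where the entries of $P^{\rm loc}$ are differential operators with polynomial coefficients.

**Theorem 2.** No four linearly independent Hamiltonian structures of KP are pairwise compatible.

*The tower:* For $k\in\mathbb Z$ let $\Pi_k=P_{r_k}$, where
$$r_k=\frac{2-k}{z^{2-k}-w^{2-k}}\quad(k\ne2),\qquad r_2=\frac{z+w}{2(z-w)} .$$
In all cases $a=z^{k-1}$. The members $\Pi_1,\Pi_2,\Pi_3$ are the linear, quadratic and cubic brackets of [5,7], and $\Pi_{2-n}$ is the linear bracket for $L^n$. By (1.3), $\Pi_k$ is non-local exactly when $k\ge4$.

Give $u_i$ weight $i+2$ and $\partial$ weight 1. We say that $P$ has weight $k$ if $P_{ij}$ has weight $i+j+k+1$.

*The two bosons:* With $q=\bar\jmath\,e^{\int(\jmath+\bar\jmath)}$ and $\bar q=\jmath\,e^{-\int(\jmath+\bar\jmath)}$, the two-boson manifold $M$ is $L=\partial+q\partial^{-1}\bar q$. The structures $P_1,P_2$ of [1] become the two NLS structures [4]. Thus $P_k=R^{k-1}P_1$, where
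$$P_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad R\begin{pmatrix}\delta q\\ \delta\bar q\end{pmatrix}=\begin{pmatrix}\delta q'+2q\,\partial^{-1}\delta(q\bar q)\\-\delta\bar q'-2\bar q\,\partial^{-1}\delta(q\bar q)\end{pmatrix}.$$
We say that $P$ has *Dirac reduction* $P^M$ if two conditions hold. Every covector of $M$ extends to a covector $X$ with $PX$ tangent to $M$, and for every such $X$ one has $PX=P^M(X|_M)$.

**Theorem 3.**

(i) For $k\ne2$, $\Pi_k$ is up to a factor the only Hamiltonian structure of weight $k$. For all $k$ and $m\geq1$, $\Pi_k\,dH_m=K_{m+k-2}$.

(ii) For $N=k-1\ge0$, the part of $\Pi_k$ that is linear in the fields and of first order in derivatives is
$$(i+N)\,u_{i+j+N-1}\,\partial+(j+N)\,\partial\,u_{i+j+N-1}. \tag{1.4}$$
This is the truncated algebra $w_{\infty-N}$, with spins $k,k+1,\dots$

(iii) If $r$ in (1.2) is a rational function, the Dirac reduction of $P_r$ to $M$ is $a(R)P_1$. In particular, that of $\Pi_k$ is $P_k$ for every $k\in\mathbb Z$.

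(iv) $M$ is a Poisson submanifold for $\Pi_k$ exactly when $k=1,2,3$.

## 2. The invariant bivectors.

*Invariance of $P_r$:* Write $\delta L=[T,L]$ with $T$ an integral operator. Then $\operatorname{tr}(X\delta L)=\operatorname{tr}(D_XT)$. The map $X\mapsto D_X$ is triangular with $\partial$ on the diagonal, hence bijective. Formula (1.1) reads $T=-(rD)_-$.

The linearized flow and its adjoint are
$$T_{t_m}=[(L^m)_+,T]_-,\qquad D_{t_m}=[(L^m)_+,D].$$
The derivation $\partial_{t_m}-\operatorname{ad}(L^m)_+$ kills $L$, so it commutes with $r$. Hence $D\mapsto(rD)_-$ intertwines the two equations, and $P_r$ is invariant.

As a bilinear form, $P_r$ is $-\operatorname{tr}(D_1\,rD_2)$. We drop the overall sign in this section. Exchanging the two covectors replaces $r(z,w)$ by $r(w,z)$.

*Dressing variables:* Write $L=S\partial S^{-1}$ with $S=1-\sigma$ and $\sigma$ integral. Since $L=\partial+\sigma'S^{-1}$, passing from $L$ to $\sigma$ is a triangular change of variables, invertible within our class of symbols. We use $\sigma$ as the field.

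As $\delta\sigma=-TS$, a covector $X$ paired with $\delta\sigma$ has $D=-(SX)_+$. So $P_r$ is the form
$$\operatorname{tr}(\mu_1\,r^0\mu_2),\qquad \mu=S^{-1}(SX)_+S=X-X\sigma+(\sigma X)_-+O(\sigma^2), \tag{2.1}$$
where $r^0$ is $r$ with $\partial$ in place of $L$.

Introduce the modes
$$\langle z,w\rangle=e^{zx}\partial^{-1}e^{-wx}=e^{(z-w)x}\sum_i w^i\partial^{-i-1}.$$
At $\sigma=0$ the $m$-th flow multiplies $\langle z,w\rangle$ by $z^m-w^m$. The covector $G(\partial)e^{-\lambda x}$ pairs with $\langle w+\lambda,w\rangle$ to give $G(w)$.

The degree $n$ term of a bivector, evaluated on modes $\langle z_\alpha,w_\alpha\rangle$ with $z_\alpha=w_\alpha+k_\alpha$, is thus a linear functional $\Phi$ on polynomials in two variables $w,w'$. Its two factors have momenta $\lambda$ and $\lambda'=\sum k_\alpha-\lambda$, and we put $z=w+\lambda$, $z'=w'+\lambda'$. If $\Phi$ is the lowest term of an invariant bivector, it vanishes on the ideal generated by
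$$p_m=z^m-w^m+z'^m-w'^m-\sum_\alpha(z_\alpha^m-w_\alpha^m),\qquad m\ge1. \tag{2.2}$$

**Lemma 1.** Let $\Phi$ take values in $\mathbb C(\lambda,k_\alpha,w_\alpha)$ and vanish on this ideal.

- If $n=0$, $\Phi$ depends only on the restriction to $w'=z$.
- If $n=1$,
$$\Phi=b(z_1,w_1,y)\,\langle z_1,y\rangle\otimes\langle y,w_1\rangle+c(z_1,w_1,y)\,\langle y,w_1\rangle\otimes\langle z_1,y\rangle, \tag{2.3}$$
where in each term $y$ is chosen so that the first factor has momentum $\lambda$.
- If $n\ge2$, $\Phi=0$.

*Proof.* For $n=0$ we have $p_2=2\lambda(z-w')$.

In general, extend the scalars to an algebraically closed field. At a common zero of the $p_m$, the multisets $\{z,z',w_1,\dots,w_n\}$ and $\{w,w',z_1,\dots,z_n\}$ coincide. Since $z_\alpha\ne w_\beta$, all $z_\alpha$ lie in $\{z,z'\}$ and all $w_\alpha$ lie in $\{w,w'\}$.

This is impossible for $n\ge3$. For $n=2$ it would give $\lambda=z_\alpha-w_\beta$, whereas $\lambda$ is an independent variable. In both cases the ideal contains 1.

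For $n=1$ the zeros are the two points appearing in (2.3). The Jacobian of $(p_2,p_3)$ is $6\lambda\lambda'(z'+w'-z-w)$, which equals $\mp6\lambda\lambda'k_1\neq0$ at these points. Both zeros are simple, so $\Phi$ is a combination of the two evaluations. ∎

If $\Phi$ has polynomial values in $w_1$, then $b$ and $c$ are polynomial in $y$, with coefficients rational in the differences of their arguments. Indeed, the two points differ by a nonzero vector that does not depend on $w_1$.

*The lowest terms of $P_r$:* By (2.1), the constant term of $P_r$ is
$$\operatorname{Res}_w\,G_1(w)\,G_2(w+\lambda)\,r(w+\lambda,w).$$
Every functional allowed by Lemma 1 for $n=0$ arises in this way from exactly one $r\in w^{-1}\mathbb C(\lambda)[[w^{-1}]]$.

If instead $r\in\mathbb C(\lambda)[w]$, the constant term vanishes and $r^0$ preserves differential operators. To first order we may then replace $\mu$ by $X+[\sigma,X]$ under the trace. Now $\operatorname{tr}(\langle z,w\rangle X_1X_2)$ is the pairing of $X_1\otimes X_2$ with $\langle y,w\rangle\otimes\langle z,y\rangle$. Also, $r^0$ multiplies the pairing of $X$ with $\langle z,w\rangle$ by $r(w,z)$. The linear term is therefore (2.3) with
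$$b(z,w,y)=r(z,y)-r(w,y),\qquad c(z,w,y)=r(y,z)-r(y,w). \tag{2.4}$$
In particular, $P_r=0$ only for constant $r$.

*The second order:* Let $P$ be invariant. After subtracting a suitable $P_r$, we may assume that it has no constant term. Its linear term $P^{(1)}$ is then of the form (2.3). We show that $b$ and $c$ must be of the form (2.4).

The soliton solutions of KP [15] are
$$\sigma=\sum_\alpha f_\alpha(\partial-w_\alpha)^{-1},\qquad f_\alpha=\epsilon_\alpha e^{k_\alpha x}\Big(1-\sum_\beta\frac{f_\beta}{z_\alpha-w_\beta}\Big),$$
with $\partial_{t_m}\epsilon_\alpha=(z_\alpha^m-w_\alpha^m)\epsilon_\alpha$. For two solitons,
$$\sigma=\epsilon_1\langle z_1,w_1\rangle+\epsilon_2\langle z_2,w_2\rangle+\epsilon_1\epsilon_2V_2(z_1,w_1),$$
where
$$V_\alpha(z,w)=-\frac{\langle z+k_\alpha,w\rangle}{z-w_\alpha}-\frac{\langle z_\alpha+z-w,w_\alpha\rangle}{z_\alpha-w}. \tag{2.5}$$
Differentiating with respect to the amplitude of a third soliton gives
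$$V(z,w)=\langle z,w\rangle+\sum_\alpha\epsilon_\alpha V_\alpha(z,w)+O(\epsilon_1\epsilon_2).$$
Multiplied by $\exp\sum t_m(z^m-w^m)$, this solves the linearized equations. Hence
$$Q=\sum_\alpha\epsilon_\alpha\Big(b(z_\alpha,w_\alpha,y)\,V(z_\alpha,y)\otimes V(y,w_\alpha)+c(z_\alpha,w_\alpha,y)\,V(y,w_\alpha)\otimes V(z_\alpha,y)\Big),$$
with $y$ fixed in each term by the momentum $\lambda$, satisfies the same equations as $P$ on the two-soliton solution.

The two agree to first order in $\epsilon$. By Lemma 1 with $n=2$, their $\epsilon_1\epsilon_2$ terms agree as well. That of $P$ is $P^{(2)}+P^{(1)}(V_2(z_1,w_1))$. That of $Q$ is the sum over $(\alpha,\beta)=(1,2),(2,1)$ of
$$\begin{aligned}
&b(z_\alpha,w_\alpha,y)\,V_\beta(z_\alpha,y)\otimes\langle y,w_\alpha\rangle, &&y=z_\alpha+k_\beta-\lambda,\\
&b(z_\alpha,w_\alpha,y)\,\langle z_\alpha,y\rangle\otimes V_\beta(y,w_\alpha), &&y=z_\alpha-\lambda,\\
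&c(z_\alpha,w_\alpha,y)\,V_\beta(y,w_\alpha)\otimes\langle z_\alpha,y\rangle, &&y=w_\alpha-k_\beta+\lambda,\\
&c(z_\alpha,w_\alpha,y)\,\langle y,w_\alpha\rangle\otimes V_\beta(z_\alpha,y), &&y=w_\alpha+\lambda.
\end{aligned}$$
For fixed $\lambda,k_1,k_2$, the term $P^{(2)}$ is polynomial in $w_1,w_2$. So the poles coming from (2.5) must cancel.

The pole $z_2=w_1=:v$ occurs in lines 2 and 3 for $\alpha=1$, in lines 1 and 4 for $\alpha=2$, and in $P^{(1)}(V_2)$. Its cancellation gives
$$b(z_1,v,y)+b(v,w_2,y)=b(z_1,w_2,y),$$
and the same equation for $c$. Setting $w_2=y+\gamma$ for a generic constant $\gamma$, we obtain
$$b=\rho_1(z,y)-\rho_1(w,y),\qquad c=\rho_2(y,z)-\rho_2(y,w),\qquad \rho_1,\rho_2\in\mathbb C(z-w)[w].$$

The pole $\lambda=z_1-w_2$ occurs in lines 1 and 2 for $\alpha=1$ and in lines 3 and 4 for $\alpha=2$. All four residues are multiples of $\langle z_1,w_2\rangle\otimes\langle z_2,w_1\rangle$, and they give
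$$-b(z_1,w_1,z_2)+b(z_1,w_1,w_2)-c(z_2,w_2,w_1)+c(z_2,w_2,z_1)=0 .$$
This says that $\rho_1-\rho_2=g(z)+h(w)$. The left side has poles only on lines $z-w=\text{const}$, so $g$ and $h$ are polynomials. Then $r=\rho_1-h(w)=\rho_2+g(z)$ satisfies (2.4).

Subtracting the corresponding $P_r$ leaves an invariant bivector with no constant or linear term. It vanishes by Lemma 1. This proves Theorem 1(i).

## 3. The Hamiltonian structures.

*The Jacobi identity:* By Theorem 1(i), a skew invariant bivector is $P_r$ with $r(w,z)=-r(z,w)$.

Take three field-independent covectors $X_i$ in the variables $u$. Put $A_i=rD_i$ and $B_i=(A_i)_-$, and let $\delta_i$ be the vector field $\delta_iL=[L,B_i]$. The Jacobi identity is the vanishing of
$$J=\delta_3\operatorname{tr}(D_1A_2)+\text{cyclic}.$$
The derivation $\tilde\delta_3=\delta_3-[\,\cdot\,,B_3]$ kills $L$, so it commutes with $r$. Hence
$$\delta_3\operatorname{tr}(D_1A_2)=\operatorname{tr}(\tilde\delta_3D_1\cdot A_2)-\operatorname{tr}(\tilde\delta_3D_2\cdot A_1),$$
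$$\tilde\delta_3D_1=-[D_1,B_3]_-+[L,[B_3,X_1]]_+ .$$
The terms of $J$ in which $D_1$ is varied add up to
$$\operatorname{tr}\Big(D_1\big([(A_2)_+,B_3]+[B_2,(A_3)_+]\big)\Big)+\operatorname{tr}\Big(X_1\big([[B_2,L],B_3]-[[B_3,L],B_2]\big)\Big).$$
The second trace equals $\operatorname{tr}(D_1[B_2,B_3])$. Since differential operators have zero trace, we get
$$J=\operatorname{tr}(D_1[A_2,A_3])+\text{cyclic}=J_{123}-J_{132},$$
where $J_{123}=\operatorname{tr}(D_1A_2A_3+A_1D_2A_3+A_1A_2D_3)$.

Let $z_i$ denote the insertion of $L$ in front of $D_i$ in $\operatorname{tr}(D_1D_2D_3)$, and put $r_{ij}=r(z_i,z_j)$. Then $J_{123}$ is the result of inserting the symmetric function
$$C(z_1,z_2,z_3)=r_{12}r_{23}+r_{23}r_{31}+r_{31}r_{12}.$$
If $C$ is constant, $J=0$ because $D_1D_2D_3$ is differential.

Conversely, suppose $J=0$. Pass to the dressing variables, with covectors $G_i(\partial)e^{-\lambda_ix}$. At $\sigma=0$,
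$$J_{123}=\operatorname{Res}_p\,G_1(p)\,G_2(p+\lambda_1)\,G_3(p+\lambda_1+\lambda_2)\;C(p,p+\lambda_1,p+\lambda_1+\lambda_2).$$
As functionals of $G_1\otimes G_2\otimes G_3$, the terms $J_{123}$ and $J_{132}$ are supported on two disjoint lines in three-space. Each therefore vanishes, and $C$ is polynomial in $z_1$ at fixed differences.

To first order in $\sigma=\langle z,w\rangle$ we may again replace $\mu$ by $X+[\sigma,X]$. The six orderings of the $X_i$ after $\sigma$ give evaluations at six distinct points. Their coefficients have the form $\pm\big(C(z,y,y')-C(w,y,y')\big)$. So $C$ is independent of its first argument, and by symmetry it is constant. The Jacobi identity is thus equivalent to
$$r_{12}r_{23}+r_{23}r_{31}+r_{31}r_{12}=-\kappa^2,\qquad\kappa\in\mathbb C. \tag{3.1}$$

*Solving the equation:* Let $r\ne0$ be a skew solution. If $\kappa=0$, then $\rho=1/r$ satisfies $\rho_{13}=\rho_{12}+\rho_{23}$. If $\kappa\ne0$, then $\Gamma=(r+\kappa)/(r-\kappa)$ satisfies $\Gamma_{13}=\Gamma_{12}\Gamma_{23}$.

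Differentiating in $z_1$ shows in both cases that $r_z/(\kappa^2-r^2)$ does not depend on $w$. It is nonzero, since otherwise skewness would make $r$ constant. Calling it $1/a(z)$, we have
$$a(z)\,r_z+r^2=\kappa^2. \tag{3.2}$$
Put $I=\int_w^z ds/a(s)$. For $\kappa=0$, skewness gives $\rho=I$.

For $\kappa\ne0$, write $\lambda=z-w$ and $\Gamma=\Gamma_0(\lambda)z^n(1+O(z^{-1}))$. At fixed $z$,
$$\frac{2\kappa}{a(z-\lambda)}=\partial_\lambda\log\Gamma=\frac{\Gamma_0'}{\Gamma_0}+O(z^{-1}).$$
The logarithmic derivative of a rational function cannot be a nonzero constant, so $\deg a\ge1$. Then $e^{2\kappa I}\in\mathcal R$, and $\Gamma e^{-2\kappa I}$ is a constant, equal to 1 by multiplicativity. This is (1.2).

Conversely, every series (1.2) lies in $\mathcal R$ and solves (3.1). Equations (3.1) and (3.2) recover $\kappa^2$ and $a$ from $r$. This proves Theorem 1(ii).

*The non-local tail:* We have $I=(\lambda/a(w))(1+O(w^{-1}))$, with coefficients polynomial in $\lambda$. Hence
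$$r=\frac{\beta}{z-w},\qquad \beta\in\mathbb C[z-w]((w^{-1})),\qquad \beta(z,z)=a(z).$$
Let $\tilde X$ be the unique operator with $\tilde X_+=X$ and $[L,\tilde X]$ differential. Then
$$P_rX=[L,(\beta\tilde X)_-]. \tag{3.3}$$

Expand $\tilde X_-=\sum_{j\ge0}y_jL^{-j-1}$. Multiplying $[L,\tilde X_-]=[X,L]_-$ by $L^j$ and taking residues gives
$$y_j'+\sum_{i<j}\operatorname{res}[L,y_iL^{j-i-1}]=\operatorname{res}([X,L]_-L^j).$$
Each term of the sum is a total derivative that vanishes for constant $y_i$. In its primitive, the coefficient of the undifferentiated $y_i$ is a constant of positive weight, hence zero. The right side equals $-K_j^Tx$ up to a total derivative, where $x=(x_i)$. By induction on $j$,
$$y_j=-\partial^{-1}(K_j^Tx)+\text{local}.$$

Derivatives of the $y_j$ are local. The undifferentiated $y_j$ enters (3.3) with coefficient
$$[L,(a(L)L^{-j-1})_-]=\sum_i a_{i+j+1}K_i .$$
This proves (1.3) and completes Theorem 1.

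All the flows are Hamiltonian for these structures. Take $\tilde X=L^m/a(L)$, which amounts to a choice of integration constants. Then (3.3) gives $K_m$, and $X$ is the gradient of $\operatorname{tr}F(L)$, where $F'$ is the polynomial part of $z^m/a$.

*Compatibility:* Expand $r=a(z)/\lambda+e_0(z)+e_1(z)\lambda+\cdots$ at fixed $z$. Equation (3.2) gives $e_0=-a'/2$ and
$$4\kappa^2=a'^2+a\gamma,\qquad\gamma=4e_0'+12e_1 . \tag{3.4}$$
Suppose that a four-dimensional space consists of skew solutions of (3.1). On it, $a$ and $\gamma$ are linear in $r$, the map $r\mapsto a$ is injective, and $\kappa^2$ is a complex quadratic form. By (3.4) this form has rank at most 3.

Take a nonzero element of its radical, with data $\hat a,\hat\gamma$. Polarizing (3.4) gives $2\hat a'a'+\hat a\gamma+a\hat\gamma=0$ on the whole space. In particular $\hat\gamma=-\hat a'^2/\hat a$. Eliminating $\gamma$ from (3.4) yields
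$$4\kappa^2=\big(\hat a\,(a/\hat a)'\big)^2 .$$
So $\hat a\,(a/\hat a)'$ is constant for every element. This confines $a$ to a space of dimension at most 2, a contradiction. Theorem 2 follows.

The bound is attained. For $F=z^n$, every
$$r=\frac{c_1+c_2\,(F(z)+F(w))+c_3\,F(z)F(w)}{F(z)-F(w)}$$
solves (3.1). Thus $\Pi_{n+2}$ is a third structure compatible with the pair for $L^n$ [5], and it is non-local for $n>1$.

## 4. Back to the two bosons.

*The tower:* Since $r$ is unique, a skew $P_r$ has weight $k$ exactly when $r$ is homogeneous of degree $k-2$. Then $a$ is a multiple of $z^{k-1}$, and (3.1) forces $\kappa=0$ unless $k=2$. For $k=2$, the parameter $\kappa$ gives the brackets for $L^{2\kappa}$ of [6]. Taking $\tilde X=L^{m-1}$ in (3.3) completes Theorem 3(i).

To first order in derivatives, commutators become the brackets $\{f,g\}=f_pg_x-f_xg_p$ of symbols, and $\beta$ becomes $L^N$. With $u=\sum u_lp^{-l-1}$, the part of (3.3) linear in $u$ is
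$$\big(N(p^{N-1}uX)'+p^N\{X,u\}\big)_- .$$
For $X=x_jp^j$, the coefficient of $p^{-i-1}$ is (1.4) applied to $x_j$. This proves (ii).

For $k\ge4$, $r_k$ is not polynomial in $w$ at fixed $z-w$. By section 2, $\Pi_k$ then also has central terms, of higher order in derivatives.

*The setting on $M$:* Covectors and vectors now have coefficients in the module $\mathcal M$ of rational operators, over the differential field of $q,\bar q$, applied to a test function. Every nonzero differential operator over that field is invertible on $\mathcal M$, and (3.3) remains valid.

Tangent vectors are $\delta q\,\partial^{-1}\bar q+q\,\partial^{-1}\delta\bar q$. For a differential operator $E$,
$$(EL)_-=E(q)\,\partial^{-1}\bar q,\qquad (LE)_-=q\,\partial^{-1}E^*(\bar q). \tag{4.1}$$
An identity $f\partial^{-1}\bar q=q\partial^{-1}g$ with $f,g\in\mathcal M$ forces $f=g=0$, because it makes $f/q=g/\bar q$ constant. Consequently:

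$(*)$ If $LE_1=E_2L$ with $E_1,E_2$ differential, then this operator is differential.

For any $Y$, put $v(Y)=[Y_+,L]_-$. By (4.1) this is the tangent vector $\big(Y_+(q),\,-Y_+^*(\bar q)\big)=P_1(Y_+|_M)$.

Let $\mathcal D_s$ be the set of $E$ such that $L^iEL^j$ is differential for $0\le i,j\le s$. Note that $v$ vanishes on $\mathcal D_1$.

**Lemma 2.** If $[L,Y]\in\mathcal D_1$, then $v(LY)=v(YL)=R\,v(Y)$.

*Proof.* The first equality is $v([L,Y])=0$.

Let $v(Y)=(\delta q,\delta\bar q)$ and $y=\operatorname{res}Y$. From $\operatorname{res}[L,Y]=0$ we get $y'=\delta(q\bar q)$. Next,
$$(LY)_+=\partial Y_++y+qZ,\qquad \partial Z=\bar qY_+-Y_+^*(\bar q),$$
with $Z$ differential. Then $Z(q)'=\delta(q\bar q)$, so $Z(q)=y$ and $(LY)_+(q)=\delta q'+2qy$.

The adjoint computation gives $-(YL)_+^*(\bar q)=-\delta\bar q'-2\bar qy$. These are the two components of $Rv(Y)$. ∎

**Lemma 3.** For every $s$, every tangent vector is $v(Y)$ for some $Y$ with $[L,Y]\in\mathcal D_s$.

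*Proof.* For $E\in\mathcal D_s$ put
$$o_s(E)=\big((EL^s)(q),\ (L^sE)^*(\bar q)\big)\in\mathcal M^2 .$$
If $o_s(E)=0$, then $EL^{s+1}$ and $L^{s+1}E$ are differential by (4.1). Repeated use of $(*)$ then gives $E\in\mathcal D_{s+1}$.

We claim that $o_s$ is onto. Define
$$U_0=1,\qquad g_s=(U_sL^s)(q),\qquad U_{s+1}=(\partial-g_s'/g_s)\,U_s .$$
By (4.1), $U_sL^i$ is differential for $i\le s$. At $q=\bar q=1$ one finds $U_s=\partial^s$ and $g_s=1$, so $g_s\ne0$. The adjoint construction gives $\bar U_s$, with $L^i\bar U_s$ differential for $i\le s$ and $\bar g_s=(L^s\bar U_s)^*(\bar q)\neq0$.

For $F=f_0+f_1\partial$, the operator $\bar U_sFU_s$ lies in $\mathcal D_s$, and
$$o_s(\bar U_sFU_s)=\big(\bar U_s(F(g_s)),\ U_s^*(F^*(\bar g_s))\big).$$
The functions $F(g_s)$ and $F^*(\bar g_s)$ can be prescribed at will, because
$$\bar g_sF(g_s)-g_sF^*(\bar g_s)=(f_1g_s\bar g_s)' .$$
Since $\bar U_s$ and $U_s^*$ are invertible on $\mathcal M$, the claim follows.

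Now use induction on $s$. For $s=0$, choose $Y_+$ by the claim, and choose $Y_-$ so that $[L,Y]$ is differential.

Suppose $[L,Y]\in\mathcal D_s$. For $Z\in\mathcal D_{s+1}$ we have $v(Z)=0$ and $[L,Z]\in\mathcal D_s$. By (4.1), $o_s([L,Z])$ is $o_{s+1}(Z)$ with the sign of its first component reversed. We can therefore choose $Z$ with $o_s([L,Y-Z])=0$. Then $[L,Y-Z]\in\mathcal D_{s+1}$ and $v(Y-Z)=v(Y)$. ∎

*The Dirac reduction:* Let $\beta=\beta_1/\beta_0$ with coprime polynomials $\beta_0,\beta_1$ in $z,w$. Then $\beta_0(z,z)\not\equiv0$, since $\beta$ is regular on the diagonal. The leading term of $R$ is $\operatorname{diag}(\partial,-\partial)$, so $\beta_0(R,R)$ is invertible.

Given a covector $\xi$ of $M$, use Lemma 3 to choose $Y$ with
$$v(Y)=\beta_0(R,R)^{-1}P_1\xi,\qquad [L,Y]\in\mathcal D_s,$$
where $s$ exceeds the degrees of $\beta_0$ and $\beta_1$. Repeated use of Lemma 2 gives $v(\beta_iY)=\beta_i(R,R)\,v(Y)$.

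Put $X=(\beta_0Y)_+$. Then $v(X)=P_1\xi$, so $X$ extends $\xi$. Both $[L,\beta_0Y]$ and $[L,\beta_1Y]$ are differential. The first fact gives $\tilde X=\beta_0Y$. With the second, (3.3) gives
$$P_rX=[L,(\beta_1Y)_-]=v(\beta_1Y)=a(R)P_1\,\xi .$$

Now let $X_1$ be any covector with $P_rX_1$ tangent to $M$. Both $P_r$ and $a(R)P_1$ are skew, so
$$(\xi,P_rX_1)=-(X_1,P_rX)=\big(\xi,\ a(R)P_1(X_1|_M)\big).$$
As $\xi$ is arbitrary, $P_rX_1=a(R)P_1(X_1|_M)$. This proves Theorem 3(iii).

*When restriction suffices:* Formula (3.3) can be written as $P_rX=v(\beta\tilde X)+(\beta D_X)_-$. For $k=1,2,3$ we have $\beta=1,\ (z+w)/2,\ zw$. The last term is then tangent to $M$, by (4.1) and the identity $\partial^{-1}h'\partial^{-1}=h\partial^{-1}-\partial^{-1}h$.

For any other $k$, put $n=|k-2|\ge2$ and evaluate at $q=\bar q=1$. There $L=f(\partial)$ with $f(p)=p+1/p$. The symbols of tangent vectors of momentum $\lambda$ have poles only at $p=0$ and $p=-\lambda$. For $D_X=e^{\lambda x}$, however, $\Pi_kX$ has the symbol
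$$\big(f(p+\lambda)-f(p)\big)\;r_k\big(f(p+\lambda),f(p)\big)_- .$$
For generic $\lambda$ this has further poles, at the solutions of $f(p+\lambda)=\omega f(p)$ with $\omega^n=1$, $\omega\ne1$. So $\Pi_kX$ is not tangent to $M$, and Theorem 3(iv) follows.

Thus reading off KP brackets from those of the two bosons, as in [1], is consistent precisely for $k=1,2,3$. The remaining $P_k$ also come from KP, through Dirac reduction.
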